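\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.85cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pro}{Problem 1}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Id}{\mathrm{Id}}
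\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Curves with too many singular vectors]{Non-degenerate curves with too many singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cheung and Chevallier, the singular vectors in $\RR^n$ form a set of Hausdorff codimension $n/(n+1)$. Non-degenerate manifolds inherit many Diophantine properties of the ambient space, which suggests that the singular vectors on a non-degenerate curve should have dimension $1/(n+1)$. We show that this is false. For $n\ge300$ we construct $C^n$ curves, non-degenerate at every point, on which the totally irrational singular vectors have dimension at least $1/(9\sqrt n)$. There are also counterexamples of any given finite smoothness, and counterexamples of any given dimension, once $n$ is large. Among curves with continuous positive Frenet curvatures the prediction fails for every $n\ge3$.
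\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's theorem provides every point of $\RR^n$ with a rational approximation of a certain quality at every scale. There are two ways in which a point can do better. In asymptotic approximation one asks for an improvement at infinitely many scales, and in uniform approximation at all large scales. In both theories the exceptional sets are null, and their size is measured by Hausdorff dimension. For points confined to a manifold, much less is known about dimension in the uniform theory than in the asymptotic one. This paper shows that the most natural guess in the uniform theory is wrong.

\subsection{Singular vectors}
Let $n\ge2$, and write $\langle\,\cdot\,\rangle$ for the distance to the nearest integer point. A vector $\bxi\in\RR^n$ is \emph{singular} if
\[
\lim_{Q\to\infty}Q^{1/n}\min_{1\le q\le Q}\langle q\bxi\rangle=0 .
\]
By Khintchine's transference principle this is equivalent to
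\begin{equation}\label{dual}
\lim_{X\to\infty}X^{n}\min\big\{|\ba\cdot(1,\bxi)|:\ \ba\in\ZZ^{n+1},\ 0<|\ba|\le X\big\}=0 .
\end{equation}
Dani \cite{Dani} showed that singular vectors correspond to divergent trajectories of a diagonal flow on the space of lattices. Points of rational affine hyperplanes are singular for trivial reasons. All other points are called \emph{totally irrational}, and we denote by $\Sing_n$ the set of totally irrational singular vectors.

The \emph{uniform exponent} $\widehat\omega(\bxi)$ is the supremum of those $\mu$ for which $\min_{1\le q\le Q}\langle q\bxi\rangle\le Q^{-\mu}$ for all large $Q$. If $\widehat\omega(\bxi)>1/n$ then $\bxi$ is singular.

The size of $\Sing_n$ was found in \cite{Cheung} for $n=2$ and in \cite{CC} in general. Throughout, $\dim$ means Hausdorff dimension.

\begin{thm}[Cheung--Chevallier]\label{thmCC}
For every $n\ge2$ we have $\dim\Sing_n=n-\dfrac{n}{n+1}$.
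\end{thm}

\subsection{Singular vectors on manifolds}
A submanifold of $\RR^n$ is \emph{non-degenerate} at a point if, for some $l$, it has a $C^l$ parametrisation near that point whose partial derivatives of orders $1,\dots,l$ span $\RR^n$ there; see \cite{KM}. Since we study null sets, we shall always require this at \emph{every} point. Our non-degenerate curves will be embeddings $\bff:I\to\RR^n$ of a compact interval, of class $C^n$ at least, with
\begin{equation}\label{wronsk}
\det\big(\bff'(x),\dots,\bff^{(n)}(x)\big)\ne0\qquad\text{for all }x\in I .
\end{equation}

\subsubsection{The classical results}
Davenport \& Schmidt \cite{DS} proved that almost no point of the parabola is singular. The general statement was obtained in \cite{KW}.

\begin{thm}[Kleinbock--Weiss]
Almost no point of a non-degenerate submanifold of $\RR^n$ is singular.
\end{thm}

In the other direction, Kleinbock, Moshchevitin \& Weiss \cite{KMW} showed that $\Sing_n$ has uncountable intersection with every connected analytic manifold of dimension at least two which lies in no rational hyperplane. Their method does not apply to curves. Roy \cite{Roy1,Roy2} constructed points of $\Sing_2$ on rational conics, and very recently Moshchevitin \cite{Mosh} did so on the graphs of rational polynomials of degree at least three.

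\subsubsection{The question of dimension}
The dimension of the set of divergent trajectories starting on a curve was taken up by Khalil \cite{Kh1}, who obtained sharp upper bounds for curves tangent to suitable copies of $\mathrm{SL}_2(\RR)$. As he points out, the dimension of the singular vectors on the Veronese curve bounds that of the set of exceptions to Wirsing's conjecture. Upper bounds are also known for singular vectors on self-similar sets \cite{Kh2} and on affine subspaces \cite{SY}.

For a non-degenerate manifold $\MMM$ there is an obvious candidate for the answer, namely that codimensions add. Indeed, Theorem~\ref{thmCC} and the intersection inequality \cite[Theorem~8.1]{Fal} show that almost every translate of $\MMM$ meets $\Sing_n$ in a set of dimension at most $\dim\MMM-n/(n+1)$. The usual role of non-degeneracy is to replace `almost every translate' by `every translate'. This leads to the following question, which we formulate here as the concrete form of the dimension problem.

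\begin{pro}
Does every non-degenerate manifold $\MMM\subset\RR^n$ satisfy
\[
\dim(\Sing_n\cap\MMM)=\dim\MMM-\frac n{n+1}\,?
\]
In particular, is this dimension at most $1/(n+1)$ for every non-degenerate curve?
\end{pro}

\subsection{Statements}
We answer both questions in the negative. The answer rests on the following result, in which the ambient dimension plays no role.

\begin{thm}\label{main}
Let $r\ge9$ be an integer, let $\bff_0:I\to\RR^n$ be of class $C^r$ and let $\eta>0$. Then there are a $C^r$ map $\bff:I\to\RR^n$ with $\|\bff-\bff_0\|_{C^r}<\eta$ and a compact set $\KKK\subset I$ such that
\[
\dim\KKK\ge\frac1{9\sqrt r}\qquad\text{and}\qquad
\widehat\omega(\bff(x))\ge\frac1{17\sqrt r}\quad\text{for all }x\in\KKK .
\]
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}[\rm(i)]
\item Let $n\le r\le n^2/300$. Every $C^r$ curve satisfying \eqref{wronsk} is a limit, in the $C^r$ norm, of curves $\CCC$ satisfying \eqref{wronsk} for which
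\[
\dim(\Sing_n\cap\CCC)\ge\frac1{9\sqrt r}>\frac1{n+1}.
\]
\item Let $d\ge2$ and $n\ge1200d^2$. There is a non-degenerate manifold $\MMM\subset\RR^n$ of dimension $d$ with
\[
\dim(\Sing_n\cap\MMM)\ge d-1+\frac1{9\sqrt n}>d-\frac n{n+1}.
\]
\end{enumerate}
\end{cor}

Taking $r=n$ in (i), we see that $1/(n+1)$ is not even the right order of magnitude. Our second theorem reaches small $n$ by reading the curvature condition geometrically. Call an embedded arc a \emph{Frenet curve} if it carries a $C^1$ orthonormal frame $\bt_1,\dots,\bt_n$, where $\bt_1$ is the unit tangent, such that with respect to arc length
\begin{equation}\label{frenet}
\bt_i'=-\kappa_{i-1}\bt_{i-1}+\kappa_i\bt_{i+1}\qquad(1\le i\le n).
\end{equation}
Here $\kappa_0=\kappa_n=0$, and the curvatures $\kappa_1,\dots,\kappa_{n-1}$ are required to be continuous and positive. Every curve satisfying \eqref{wronsk} is a Frenet curve. A Frenet curve is of class $C^2$, but need not be of class $C^n$.

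\begin{thm}\label{second}
For every $n\ge3$ there is a Frenet curve $\CCC\subset\RR^n$ with
\[
\dim(\Sing_n\cap\CCC)>\frac1{n+1}.
\]
\end{thm}

\begin{rem}
Our curves are built for the purpose and have finite smoothness. Problem~1 is not decided here for $C^\infty$ manifolds (in particular for the Veronese curve), for planar curves, or for $C^n$ curves with $n<300$. The numerical constants have not been optimised.
\end{rem}

The idea of bending a curve so that it passes through many rational points goes back to Jarn\'ik \cite{Jar}, and that of building singular vectors from an overlapping chain of approximations to Khintchine (see \cite{KMW}). In Theorem~\ref{second} the approximations attached to successive rational points are joined by one extra linear form. A linking form of this kind also appears in \cite{Mosh}, where it is found by congruences. We find ours by quantitative non-divergence, in the manner of the regular systems of \cite{BBKM}.

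\section{Preliminaries}

We write $A\ll B$ if $A\le CB$ for a constant $C$ which does not depend on the stage of the construction or on its initial scale, and $A\asymp B$ if $A\ll B\ll A$. The Euclidean norm, on vectors and on exterior powers, is $|\cdot|$. We put $B(a,\rho)=[a-\rho,a+\rho]$. We fix a smooth function $\chi$ which equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.

\subsection{Hausdorff dimension of Cantor sets}
Both constructions lead to sets of the following kind.

\begin{lem}\label{cantor}
Let $1<\theta<R$ and $\ell_{j+1}=\ell_j^R$, with $\ell_0$ sufficiently small. Let $\AAA_0,\AAA_1,\dots$ be non-empty finite subsets of $\RR$. Suppose that $\AAA_{j+1}$ is $\ell_j^{\theta}$-separated and has $\gg\ell_j^{1-\theta}$ points in $B(a,2\ell_j/3)$ for each $a\in\AAA_j$. Then
\[
\KKK:=\bigcap_{j\ge0}\bigcup_{a\in\AAA_j}B(a,\ell_j)
\qquad\text{satisfies}\qquad\dim\KKK\ge\frac{\theta-1}{R-1}.
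\]
\end{lem}

\begin{proof}
Each interval of level $j$ contains at least $m_j\asymp\ell_j^{1-\theta}$ intervals of the next level, with gaps at least $g_j=\ell_j^\theta/2$ between them. By \cite[Example~4.6]{Fal},
\[
\dim\KKK\ge\liminf_{j\to\infty}\frac{\log(m_0\cdots m_{j-1})}{-\log(m_jg_j)}=(\theta-1)\sum_{i\ge1}R^{-i}.\qedhere
\]
\end{proof}

\subsection{Auxiliary lemmas}
This subsection is needed only for Theorem~\ref{second}. Put $N=n+1$, and let $\be_0,\dots,\be_n$ be the standard basis of $\RR^N$. For a rational subspace $V$ let $\bw_V$ be the exterior product of a basis of the lattice of integer points of $V$. The \emph{height} of $V$ is $H(V)=|\bw_V|\ge1$, with $H(\{0\})=1$. One has $H(V^\perp)=H(V)$; see \cite{Sch}.

We denote by $\lambda_1(\Lambda)$ the length of a shortest non-zero vector of a lattice $\Lambda$. We use the following consequences of the theorems of Minkowski and Mahler \cite[Chapter~VIII]{Cas}. If $\lambda_1(\Lambda)\gg1$, then every sublattice of $\Lambda$ has covolume $\gg1$ in its span, and the dual lattice has covering radius $\ll1$. If in addition $\Lambda$ has covolume $\ll1$, then $\Lambda$ itself has covering radius $\ll1$.

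\begin{lem}\label{window}
Let $V\subset\RR^N$ be a rational subspace of dimension $k\le n$, let $\by\in\RR^N$ and let $X\ge H(V)^{1/(N-k)}$. Then there is a non-zero $\ba\in\ZZ^N$ with
\[
|\ba|\ll X\qquad\text{and}\qquad X^n|\ba\cdot\by|\ll X^kH(V)\dist(\by,V).
\]
\end{lem}

\begin{proof}
The lattice $V^\perp\cap\ZZ^N$ has rank $n-k+1$ and covolume $H(V)$. Apply Minkowski's theorem to a box in $V^\perp$ with half-side $H(V)X^{k-n}\le X$ along the projection of $\by$ and half-side $X$ in the other $n-k$ directions.
\end{proof}

The next lemma is \cite[Theorem~5.2]{KM}, combined with the fact that polynomials are $(C,\alpha)$-good \cite[Lemma~3.2]{BKM}.

\begin{lem}[Kleinbock--Margulis]\label{qnd}
Let $B\subset\RR^d$ be a ball and let $c>0$. Let $M(x)$ be a $k\times k$ matrix of polynomials of degree at most $e$, invertible on the concentric ball $3^kB$. Suppose that
\[
\sup_{x\in B}|M(x)\bw_V|\ge c
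\]
for every non-zero rational subspace $V\subset\RR^k$. Then, for every $\eta>0$, the proportion of $x\in B$ with $\lambda_1(M(x)\ZZ^k)<\eta$ is at most $C\eta^\alpha$. Here $C,\alpha>0$ depend only on $d,k,e,c$.
\end{lem}

\subsection{Further observations}\label{obs}
Integrating \eqref{frenet} repeatedly shows that a Frenet curve has, near the point with arc length parameter $s_0$, the form
\[
\bff(s_0)+\sum_{i=1}^n\big(c_i+o(1)\big)(s-s_0)^i\,\bt_i(s_0),\qquad c_1,\dots,c_n>0 .
\]
Hence it meets each hyperplane in isolated points. So all but countably many points of a Frenet curve, and in particular of a curve satisfying \eqref{wronsk}, are totally irrational.

\section{Proof of Theorem~\ref{main}}

At each stage we adjust the curve so that it has high contact, at finitely many points, with polynomial curves defined over the rationals. Each contact takes place at the parameter $\sqrt2$ of the polynomial curve. Since $\sqrt2$ is badly approximable, there are many fractions with small denominators very close to it, which would be false for a rational parameter of small height. These fractions supply both the rational approximations and the contact points of the next stage.

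\subsection{Constructing the curve}
Put $m=\lceil3\sqrt r\,\rceil$. Since $r\ge9$, we have
\begin{equation}\label{mfacts}
9\le m\le r,\qquad m^2/8\ge r+1,\qquad 3(m-1)\le9\sqrt r,\qquad 5m\le17\sqrt r .
\end{equation}
Let $\ell_0$ be small and define
\[
\ell_{j+1}=\ell_j^m,\qquad \rho_j=\ell_j^{4/(3m)},\qquad M_j=\big\lceil\ell_j^{-m/6}\big\rceil .
\]
Then $\rho_{j+1}=\ell_j^{4/3}$, $\ell_j\le\rho_j/4$ and $M_j^{-1}\le\rho_j^{m^2/8}\le\rho_j^{r+1}$.

Let $\mathcal F_j$ be the set of rational numbers $u/v$ with
\[
1\le v\le\ell_j^{-2/3},\qquad|u/v-\sqrt2|\le\ell_j/2 .
\]
This set is $\ell_j^{4/3}$-separated. To count it, recall that the denominators of the convergents of $\sqrt2$ grow with bounded ratio. So there are consecutive convergents $u_1/v_1$ and $u_2/v_2$ with $v_1\asymp v_2\asymp\ell_j^{-1/2}$ and $1/(v_1v_2)\le\ell_j/2$. For a small constant $c_0>0$, the fractions
\[
\frac{su_1+tu_2}{sv_1+tv_2},\qquad1\le s,t\le c_0\ell_j^{-1/6},\quad\gcd(s,t)=1,
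\]
are distinct, lie between the two convergents and belong to $\mathcal F_j$. Hence $\#\mathcal F_j\gg\ell_j^{-1/3}$.

Let $\AAA_0$ consist of the midpoint of $I$, and put
\[
\AAA_{j+1}=\{a+y-\sqrt2:\ a\in\AAA_j,\ y\in\mathcal F_j\}.
\]
By induction $\AAA_j$ is $\rho_j$-separated. Lemma~\ref{cantor}, with $\theta=4/3$ and $R=m$, gives a compact set $\KKK\subset I$ with
\[
\dim\KKK\ge\frac1{3(m-1)}\ge\frac1{9\sqrt r}.
\]

We now define maps $\bff_j\in C^r$, starting from the given $\bff_0$. For $a\in\AAA_j$ let $\mathbf T_a$ be the Taylor polynomial of $\bff_j$ at $a$ of degree $m-1$, written as
\[
\mathbf T_a(x)=\sum_{i=0}^{m-1}\mathbf c_i\,(x-a+\sqrt2)^i,\qquad\mathbf c_i\in\RR^n .
\]
Let $\mathbf P_a$ be obtained from this expression by replacing each $\mathbf c_i$ with a nearest point of $M_j^{-1}\ZZ^n$. Set
\[
\bff_{j+1}(x)=\bff_j(x)+\sum_{a\in\AAA_j}\chi\Big(\frac{4(x-a)}{\rho_j}\Big)\big(\mathbf P_a(x)-\mathbf T_a(x)\big).
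\]
The summands have disjoint supports, so
\begin{equation}\label{incr}
\|\bff_{j+1}-\bff_j\|_{C^0}\ll M_j^{-1}\le\ell_j,\qquad
\|\bff_{j+1}-\bff_j\|_{C^r}\ll M_j^{-1}\rho_j^{-r}\le\rho_j .
\end{equation}
Therefore $\bff_j$ converges in $C^r$ to a map $\bff$, and $\|\bff-\bff_0\|_{C^r}<\eta$ if $\ell_0$ is small enough.

\subsection{Establishing the uniform exponent}
Let $x\in\KKK$ and $j\ge0$. There are $a\in\AAA_j$ and $u/v\in\mathcal F_j$ such that $c=a+u/v-\sqrt2$ satisfies $|x-c|\le\ell_{j+1}$. Since $|c-a|\le\ell_j\le\rho_j/4$, the cut-off function equals $1$ at $c$. Also $m\le r$, and the maps $\bff_j$ are bounded in $C^r$. So Taylor's theorem gives
\[
|\bff_{j+1}(c)-\mathbf P_a(c)|=|\bff_j(c)-\mathbf T_a(c)|\ll\ell_j^m=\ell_{j+1}.
\]
By \eqref{incr} we have $|\bff(c)-\bff_{j+1}(c)|\ll\ell_{j+1}$, and clearly $|\bff(x)-\bff(c)|\ll\ell_{j+1}$. Thus
\[
|\bff(x)-\mathbf P_a(c)|\ll\ell_j^m .
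\]
Now $c-a+\sqrt2=u/v$, so $q_j\mathbf P_a(c)\in\ZZ^n$ for
\[
q_j:=M_jv^{m-1}\le2\ell_j^{-m/6-2(m-1)/3}\le\ell_j^{-5m/6}=:Q_j .
\]
Consequently, whenever $Q_j\le Q\le Q_{j+1}=Q_j^m$ we have $q_j\le Q$ and
\[
\langle q_j\bff(x)\rangle\ll\ell_j^{m/6}=Q_j^{-1/5}\le Q^{-1/(5m)} .
\]
So $\widehat\omega(\bff(x))\ge1/(5m)$, and Theorem~\ref{main} follows from \eqref{mfacts}. \qed

\subsection{Establishing Corollary~\ref{cor}}
Being an embedding which satisfies \eqref{wronsk} is an open condition in $C^r$ for $r\ge n$. In part (i) we have $17\sqrt r<n$, so every point of $\bff(\KKK)$ is singular. The claim follows from \S\ref{obs}, since $\bff$ is bi-Lipschitz.

For (ii), apply Theorem~\ref{main} with $r=n$ to the Veronese curve in $\RR^{n-d+1}$, and let $\MMM=\bff(I)\times[0,1]^{d-1}$. This manifold is non-degenerate, and it meets each hyperplane in a set of dimension at most $d-1$. Let $\bxi\in\bff(\KKK)$, $\by\in[0,1]^{d-1}$ and $0<\mu<1/(17\sqrt n)$. For large $Q$ there is $q\le Q$ with $\langle q\bxi\rangle\le Q^{-\mu}$. Dirichlet's theorem gives a positive integer $k\le Q^{\mu(d-1)/d}$ with $\langle kq\by\rangle\ll Q^{-\mu/d}$. Then $kq\le Q^2$ and $\langle kq(\bxi,\by)\rangle\ll Q^{-\mu/d}$. Hence
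\[
\widehat\omega(\bxi,\by)\ge\frac1{34d\sqrt n}>\frac1n .
\]
So $\bff(\KKK)\times[0,1]^{d-1}$ consists of singular vectors, and it has the required dimension. \qed

\section{Proof of Theorem~\ref{second}}

We work with maps $\gamma:I\to\RR^N$, where $I=[-1,1]$, and pass to affine coordinates at the end. We shall make all the osculating spaces of $\gamma$ rational at certain marked points. Near such a point, Lemma~\ref{window} supplies small linear forms over a long range of heights. The marked points of the next generation will be placed on rational hyperplanes whose heights fall just inside this range. These hyperplanes then bridge the gap to the next range.

\subsection{Preliminaries for the inductive step}
Let $n\ge3$. For a small fixed $\epsilon>0$ put
\[
\delta=\frac12-\frac{n-1}{n^2},\qquad T_0=\frac{n+2}2+\frac{n\delta}{n-1},\qquad R=nT_0-\delta,
\]
\[
T=T_0+2\epsilon,\qquad h=T_0-\frac12-\frac\delta n+\epsilon .
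\]
Note that $0<\delta<1/2$ and $n\delta=n/2-1+1/n$. If $\epsilon$ is small enough, then
\begin{gather}
T-h<1-\epsilon,\qquad h>\frac n2+\delta+\epsilon,\qquad nh=R-\frac n2+n\epsilon<R,\label{P1}\\
2T<R<nT<2R,\label{P2}\\
\frac{k(N-k)}2-k\delta>\frac{nT}R\min(k,n-k)\qquad(1\le k\le n-1).\label{P3}
\end{gather}
Only \eqref{P3} needs comment. Its left side equals $k(n-k)/2+k(n-1)/n^2$. Since $\max(k,n-k)\ge2$, this is at least $(1+1/(2n))\min(k,n-k)$. On the other hand $nT_0/R=1+\delta/R<1+1/(2n)$.

For a smooth map $\gamma$ let $\Phi_\gamma(x)$ be the matrix with columns $\gamma(x),\gamma'(x),\dots,\gamma^{(n)}(x)$, and let
\[
\Omega_k\gamma=\gamma\wedge\gamma'\wedge\dots\wedge\gamma^{(k-1)}\qquad(1\le k\le N).
\]
We say that $a$ is \emph{marked for $\gamma$ at scale $\rho$} if $\gamma$ is a polynomial of degree at most $n$ on $B(a,\rho)\subset I$, and the spaces $V_k=\operatorname{span}(\gamma(a),\dots,\gamma^{(k-1)}(a))$ are rational of dimension $k$, with
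\begin{equation}\label{marked}
\rho^{-k(N-k)/2+\epsilon}\le H(V_k)\le\rho^{-k(N-k)/2-\delta}\qquad(1\le k\le n).
\end{equation}
Write $\Phi_0=\diag(0!,1!,\dots,n!)$. To a scale $\rho$ we attach the quantities
\[
\ell=\rho^T,\qquad\sigma=\rho^R,\qquad Y=\rho^{-h},\qquad L=\log(1/\rho).
\]

\begin{prop}\label{step}
Let $\rho$ be sufficiently small in terms of $n$ and $\epsilon$. Let $a$ be marked for a smooth map $\gamma$ at scale $\rho$, and suppose that $\|\Phi_\gamma(a)-\Phi_0\|\le1/2$. Then there are a smooth map $\gamma^*$, equal to $\gamma$ outside $B(a,2\ell)$, and an $8\sigma$-separated set $\AAA\subset B(a,2\ell/3)$ with $\#\AAA\gg\ell/\sigma$, such that:
\begin{enumerate}[\rm(i)]
\item $|\gamma^*-\gamma|\ll\ell^n$ and $|\Omega_k\gamma^*-\Omega_k\gamma|\ll1/L$ on $I$, for $1\le k\le N$;
\item each $c\in\AAA$ is marked for $\gamma^*$ at scale $\sigma$, and $\|\Phi_{\gamma^*}(c)-\Phi_\gamma(a)\|\ll\ell$;
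\item for each $c\in\AAA$ there is a non-zero $\bg\in\ZZ^N$ with $|\bg|\ll Y$ and $\bg\cdot\gamma^*(c)=0$.
\end{enumerate}
\end{prop}

The proof occupies the next three subsections. Write $\Phi=\Phi_\gamma$. Let $U(z)$ be the lower triangular matrix with entries $z^{i-j}/(i-j)!$ for $0\le j\le i\le n$. On $B(a,\rho)$, Taylor's formula reads
\begin{equation}\label{taylor}
\Phi(x+z)=\Phi(x)U(z).
\end{equation}
In particular $\Phi$ and $\Phi^{-1}$ are bounded there, and their entries are polynomials of degree at most $n$.

\subsection{Finding the linking hyperplanes}

\begin{lem}\label{roots}
There is a $10\sigma$-separated set $\BBB\subset B(a,3\ell/5)$ with $\#\BBB\gg\ell/\sigma$, such that for each $b\in\BBB$ some $\bg=\bg_b\in\ZZ^N$ satisfies
\[
\bg\cdot\gamma(b)=0,\qquad|\bg\cdot\gamma'(b)|\asymp|\bg|\asymp Y .
\]
\end{lem}

\begin{proof}
We apply Lemma~\ref{qnd} on $J=B(a,\ell/2)$ to
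\[
M(x)=Y\diag(\sigma,1,\dots,1)\,\Phi(x)^{-1}.
\]
Let $V$ be a rational subspace of dimension $k\ge1$. Since $\Phi(x)\be_0=\gamma(x)$, we have
\[
|M(x)\bw_V|\asymp Y^k\max\big(\sigma H(V),\,|\bw_V\wedge\gamma(x)|\big).
\]
Moreover, $\gamma$ is a polynomial, so for every $i\le n$
\begin{equation}\label{markov}
\sup_{x\in J}|\bw_V\wedge\gamma(x)|\gg\ell^i\,|\bw_V\wedge\gamma^{(i)}(a)| .
\end{equation}
We claim that $\sup_J|M\bw_V|\gg1$. There are four cases, and each uses \eqref{P1}.

If $k=N$, then $Y^N\sigma\ge1$, because $Nh>R$.

If $V=V_n$, then $Y^n\sigma H(V_n)\ge\rho^{-(n-1)\epsilon}\ge1$ by \eqref{marked}.

If $V=V_k$ with $k\le n-1$, then \eqref{markov} with $i=k$ gives the lower bound
\[
Y^k\ell^kH(V_k)\ge\rho^{k(T-h-1)+\epsilon}\ge1 .
\]

Finally, let $k\le n$ and $V\ne V_k$. Put $V_0=\{0\}$, and choose $i\le k-1$ with $V_i\subset V$ and $V_{i+1}\not\subset V$. Take $\by\in\ZZ^N$ with $\bw_{V_{i+1}}=\bw_{V_i}\wedge\by$. Then $\by\in t\gamma^{(i)}(a)+V_i$, where
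\[
|t|\asymp H(V_{i+1})/H(V_i)\le\rho^{\,i-n/2-\delta-\epsilon}.
\]
As $\by\notin V$, we have $1\le|\bw_V\wedge\by|=|t|\,|\bw_V\wedge\gamma^{(i)}(a)|$. So \eqref{markov} gives the lower bound
\[
Y^{i+1}\ell^i|t|^{-1}\gg\rho^{\,i(T-h-1)-(h-n/2-\delta-\epsilon)}\ge1 .
\]

This proves the claim. Hence $\lambda_1(M(x)\ZZ^N)\gg1$ for at least half of the points $x\in J$. For such $x$ the dual lattice, which consists of the vectors
\[
Y^{-1}\big(\sigma^{-1}\bg\cdot\gamma(x),\ \bg\cdot\gamma'(x),\ \dots,\ \bg\cdot\gamma^{(n)}(x)\big),\qquad\bg\in\ZZ^N,
\]
has covering radius $\ll1$. A point of it close to a large constant multiple of $\be_1$ yields $\bg$ with
\[
|\bg|\ll Y,\qquad|\bg\cdot\gamma'(x)|\ge Y,\qquad|\bg\cdot\gamma(x)|\ll\sigma Y .
\]
Since $|\bg\cdot\gamma''|\ll Y$, the function $\bg\cdot\gamma$ has a zero $b=x+O(\sigma)$, at which its derivative has size $\asymp Y$. The $O(\sigma)$-neighbourhoods of these zeros cover half of $J$. Take for $\BBB$ a maximal $10\sigma$-separated set of them.
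\end{proof}

\subsection{Moving the curve into general position}
Let $\tau=\ell^n/L$. By \eqref{P2}, $\tau/\sigma\to0$ as $\rho\to0$. For $Z$ in a fixed bounded set of $N\times N$ matrices put
\[
\widetilde\gamma=(\Id+\tau Z)^{-1}\gamma,\qquad\widetilde\Phi=(\Id+\tau Z)^{-1}\Phi .
\]
For each $b\in\BBB$ the function $\bg_b\cdot\widetilde\gamma$ has a unique zero $c=c(b,Z)$ in $B(b,\sigma)$. These zeros are $8\sigma$-separated and lie in $B(a,2\ell/3)$. Let
\[
D=\diag\big(\sigma^{n/2},\sigma^{n/2-1},\dots,\sigma^{-n/2}\big).
\]
Formula \eqref{taylor} also holds for $\widetilde\Phi$, and it gives
\begin{equation}\label{stable}
D\widetilde\Phi(x+z)^{-1}=U(-z/\sigma)\,D\widetilde\Phi(x)^{-1}.
\end{equation}
So moving $x$ by at most $\sigma$ changes the norm $|D\widetilde\Phi(x)^{-1}\by|$ by a bounded factor. Writing $G=\bg_b^\perp$, define the lattices
\[
\Lambda_b=D\widetilde\Phi(c)^{-1}\ZZ^N,\qquad\Lambda_b'=D\widetilde\Phi(c)^{-1}(G\cap\ZZ^N).
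\]
Finally, let $\delta'=(n/2-1+h/R)/n$. By \eqref{P1} we have $\delta'<\delta$.

\begin{lem}\label{generic}
There is a matrix $Z$ of Euclidean norm at most $1$ such that, for at least half of the points $b\in\BBB$:
\begin{enumerate}[\rm(a)]
\item $\Lambda_b'$ has covering radius $\ll\sigma^{-\delta'}$ in the hyperplane which it spans;
\item $\lambda_1(\Lambda_b)\gg1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first fix $b$ and let $Z$ vary. Let $\by\in G$ and $(y_0,\dots,y_n)=\widetilde\Phi(b)^{-1}\by$. Then $\sum_iy_i\,\bg_b\cdot\widetilde\gamma^{(i)}(b)=0$, so by Lemma~\ref{roots}
\begin{equation}\label{y1}
|y_1|\ll\tau|y_0|+|y_2|+\dots+|y_n| .
\end{equation}
Let $\pi:\RR^N\to\RR^n$ delete the coordinate with index $1$. By \eqref{y1}, for $\by\in G$ we have
\begin{equation}\label{equiv}
|\pi\widetilde\Phi(b)^{-1}\by|\asymp|\by|,\qquad|\pi D\widetilde\Phi(b)^{-1}\by|\asymp|D\widetilde\Phi(b)^{-1}\by| .
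\end{equation}
Put $\Delta=(\sigma^{1-n/2}H(G))^{1/n}$. Since $H(G)\le|\bg_b|\ll\sigma^{-h/R}$, we have $\Delta\ll\sigma^{-\delta'}$. Identify $G\cap\ZZ^N$ with $\ZZ^n$ and consider the invertible map
\[
M(Z)=\Delta^{-1}\pi D\,\Phi(b)^{-1}(\Id+\tau Z):\ G\to\RR^n .
\]
It is affine in $Z$, and $|M(Z)\bw_G|\asymp1$ by \eqref{equiv}.

Let $W\subset G$ be rational of dimension $k$, where $1\le k\le n-1$, and put $\nu=\min(k,n-k)$. Let $P:\RR^N\to\RR^k$ be given by the last $k$ rows of $\Phi(b)^{-1}$. Looking at the last Pl\"ucker coordinate, we see that
\[
|M(Z)\bw_W|\ge\Delta^{-k}\sigma^{-k(N-k)/2}H(W)\,\big|\det(P+\tau PZ)|_W\big| .
\]
By \eqref{equiv} with $Z=0$, there is a $k$-dimensional subspace of $G$ on which $|P\by|\gg|\by|$. It meets $W$ in dimension at least $k-\nu$. So at least $k-\nu$ singular values of $P|_W$ are $\gg1$. As $Z$ runs over the unit ball, the maps $PZ|_W$ include all linear maps $W\to\RR^k$ of norm below a fixed positive constant. We may therefore choose $Z$ so as to increase every singular value of $P|_W$ by an amount $\gg\tau$. The determinant is then $\gg\tau^\nu$. Since $\tau=\sigma^{nT/R}/L$, inequality \eqref{P3} gives
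\[
\sup_Z|M(Z)\bw_W|\gg\sigma^{k\delta-k(N-k)/2}\tau^\nu\ge1 .
\]

By Lemma~\ref{qnd}, for at least three quarters of the matrices $Z$ the lattice $M(Z)(G\cap\ZZ^N)$ has $\lambda_1\gg1$, and hence covering radius $\ll1$. By \eqref{equiv} and \eqref{stable}, this implies (a). Averaging over $b$, we find one $Z$ for which (a) holds for at least three quarters of the points of $\BBB$. Fix this $Z$.

For (b) we apply Lemma~\ref{qnd} to $D\widetilde\Phi(x)^{-1}$ on $B(a,\ell)$. Its determinant has size $\asymp1$. If $V$ is rational of dimension $k$, where $1\le k\le n$, then
\[
|D\widetilde\Phi(a-z)^{-1}\bw_V|\ge\sigma^{-k(N-k)/2}|p(z)|,
\]
where $p(z)$ is the coefficient of $\be_{N-k}\wedge\dots\wedge\be_n$ in $U(z)\widetilde\Phi(a)^{-1}\bw_V$. For any vector $\by$, the coordinates of $U(z)\by$, read from the last one upwards, are the successive derivatives of $\sum_jy_jz^{n-j}/(n-j)!$. So $p$ is, up to sign, the Wronskian of $k$ linearly independent polynomials of degree at most $n$. It is therefore non-zero and has degree at most $k(N-k)$. By compactness of the Grassmannian, its largest coefficient is $\gg H(V)\ge1$. Hence, by \eqref{P2},
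\[
\sup_{x\in B(a,\ell)}|D\widetilde\Phi(x)^{-1}\bw_V|\gg(\ell^2/\sigma)^{k(N-k)/2}\ge1 .
\]
Lemma~\ref{qnd} and \eqref{stable} now show that the number of $b\in\BBB$ with $\lambda_1(\Lambda_b)<\eta$ is $\ll\eta^\alpha\ell/\sigma$. For a small constant $\eta$ this is at most $\#\BBB/4$.
\end{proof}

\subsection{Making the osculating spaces rational}
Let $\AAA$ be the set of zeros $c(b,Z)$ for which (a) and (b) hold. We first replace $\gamma$ by
\[
\gamma(x)+\chi\Big(\frac{x-a}\ell\Big)\big(\widetilde\gamma(x)-\gamma(x)\big).
\]
This map equals $\widetilde\gamma$ on $B(a,\ell)$. The change is $\ll\tau$ in the $C^0$ norm and $\ll\tau\ell^{-n}=1/L$ in the $C^n$ norm, so it respects (i). We now make a second change on each of the disjoint intervals $B(c,2\sigma)$, where $c\in\AAA$.

Fix $c$ and the corresponding $b$, and put $\Psi=\widetilde\Phi(c)$. Since $\bg_b\cdot\widetilde\gamma(c)=0$, the hyperplane spanned by $\Lambda_b'$ contains $\be_0$. As in \eqref{y1}, its points $(u_0,\dots,u_n)$ satisfy
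\begin{equation}\label{u1}
|u_1|\ll\sigma\big(|u_2|+\dots+|u_n|\big).
\end{equation}
By Lemma~\ref{generic} we can choose $\bu_0\in\Lambda_b'$ and $\bu_1,\dots,\bu_n\in\Lambda_b$ with
\[
\bu_0=\sigma^{-\delta'}\big(L\be_0+O(1)\big),\qquad\bu_i=L\be_i+O(1)\quad(1\le i\le n).
\]
The matrix with columns $\sigma^{\delta'}\bu_0/L,\bu_1/L,\dots,\bu_n/L$ is $\Id+O(1/L)$. It therefore factors as $SS'$, with $S'$ upper triangular and $S=\Id+O(1/L)$ lower triangular unipotent. The first $k$ columns of $S$ have the same span as $\bu_0,\dots,\bu_{k-1}$. By \eqref{u1}, the entry $S_{10}$ is $O(\sigma)$.

Let $E=\sigma^{n/2}D^{-1}=\diag(1,\sigma,\dots,\sigma^n)$ and $\bv(z)=U(z)\be_0$, so that $\widetilde\gamma(c+\sigma z)=\Psi E\bv(z)$. For $|z|\le2$ define
\[
\gamma^*(c+\sigma z)=\Psi E\bv^*(z),\qquad\bv^*(z)=\bv(z)+\chi(z)(S-\Id)\bv(z).
\]

\emph{Property} (i). Row $0$ of $S-\Id$ vanishes and row $1$ is $O(\sigma)$. So $E(S-\Id)=O(\sigma^2)$, and $|\gamma^*-\widetilde\gamma|\ll\sigma^2\le\ell^n$ by \eqref{P2}. Next, $\|\bv^*-\bv\|_{C^n}\ll1/L$, and
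\[
(\Omega_k\gamma^*-\Omega_k\widetilde\gamma)(c+\sigma z)=\sigma^{-k(k-1)/2}\,\Psi E\,(\Omega_k\bv^*-\Omega_k\bv)(z).
\]
On the $k$th exterior power $E$ has norm $\sigma^{k(k-1)/2}$, so the right side is $\ll1/L$.

\emph{Property} (ii). On $B(c,\sigma)$ the map $\gamma^*$ is a polynomial of degree at most $n$, and
\[
\Phi_{\gamma^*}(c)=\Psi ESE^{-1}=\Psi+O(\sigma)=\Phi(a)+O(\ell).
\]
The first $k$ columns of this matrix span the same space $V_k^*$ as the integer vectors $\Psi D^{-1}\bu_i$ with $i<k$. So $V_k^*$ is rational. On the $k$th exterior power $D^{-1}$ has norm $\sigma^{-k(N-k)/2}$, whence
\[
H(V_k^*)\ll L^k\sigma^{-k(N-k)/2-\delta'} .
\]
On the other hand, $D\Psi^{-1}\bw_{V_k^*}$ has norm $\gg1$ by (b), and it is proportional to $\be_0\wedge\dots\wedge\be_{k-1}+O(1/L)$. Applying $D^{-1}$ and looking at the coefficient of $\be_0\wedge\dots\wedge\be_{k-1}$, we get $H(V_k^*)\gg\sigma^{-k(N-k)/2}$. Since $\delta'<\delta$, these two bounds give \eqref{marked} at scale $\sigma$ when $\rho$ is small.

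\emph{Property} (iii). The vector $\gamma^*(c)$ is proportional to $\Psi D^{-1}\bu_0$, which lies in $\bg_b^\perp$.

This proves Proposition~\ref{step}. \qed

\subsection{Passing to the limit}
We start from $\gamma_0(x)=(1,x,\dots,x^n)$, $\AAA_0=\{1/q\}$ and $\rho_0=q^{-2}$, where $q$ is a large integer. At the point $1/q$, the space $V_k^\perp$ consists of the polynomials of degree at most $n$ which are divisible by $(qx-1)^k$. By Gauss's lemma its integer points have the basis $x^i(qx-1)^k$, $0\le i\le n-k$. Hence $H(V_k)\asymp q^{k(N-k)}$, and $1/q$ is marked at scale $\rho_0$.

Put $\rho_{j+1}=\rho_j^R$ and $\ell_j=\rho_j^T$. Given $\gamma_j$ and $\AAA_j$, apply Proposition~\ref{step} at every point of $\AAA_j$. The modifications have disjoint supports, and together they define $\gamma_{j+1}$ and $\AAA_{j+1}$. By (ii), the frames at all marked points differ from $\Phi_0$ by $\ll1/q+\sum_j\ell_j$. So for large $q$ the induction never stops.

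We have $\sum_j1/\log(1/\rho_j)\ll1/\log q$. By (i), each sequence $\Omega_k\gamma_j$ therefore converges uniformly and stays as close as we wish to $\Omega_k\gamma_0$, which vanishes nowhere. Let $\gamma_\infty=\lim\gamma_j$. On dividing by the coordinate with index $0$, which is close to $1$, the maps $\gamma_j$ and $\gamma_\infty$ become $(1,\bff_j)$ and $(1,\bff)$. For a scalar function $\phi$ we have $\Omega_k(\phi\gamma)=\phi^k\Omega_k\gamma$. It follows that for $1\le k\le n$ the products $\bff_j'\wedge\dots\wedge\bff_j^{(k)}$ converge uniformly to nowhere vanishing limits.

The Frenet frame of $\bff_j$ is a continuous function of these products. So are its curvatures $\kappa_k=d_{k-1}d_{k+1}/(d_1d_k^2)$, where $d_k$ is the norm of the $k$th product and $d_0=1$. Hence the speeds, frames and curvatures converge uniformly, and the equations \eqref{frenet} pass to the limit. The first coordinate of $\bff'$ is close to $1$, so $\bff$ is a bi-Lipschitz embedding. Thus $\CCC=\bff(I)$ is a Frenet curve.

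\subsection{Establishing singularity}
Let $\KKK$ be the set defined by the $\AAA_j$ in Lemma~\ref{cantor}, and let $x\in\KKK$. For $1\le k\le n$ put
\[
\alpha_k=\frac k2+\frac\delta{N-k},\qquad\beta_k=T-\frac{N-k}2-\frac\delta k .
\]
Then $\beta_n=h+\epsilon$, and for $k\le n-1$
\[
\beta_k-\alpha_{k+1}=T-\frac{n+2}2-\frac{n\delta}{k(n-k)}\ge2\epsilon .
\]
Every large $X$ can be written as $X=\rho_j^{-y}$ with $\alpha_1\le y\le R\alpha_1$. Take $a\in\AAA_j$ and $c\in\AAA_{j+1}$ with $|x-a|\le\ell_j$ and $|x-c|\le\ell_{j+1}$. By (i), $|\gamma_\infty-\gamma_i|\ll\ell_i^n$ for every $i$.

Suppose first that $y\le h$. Then $\alpha_k\le y\le\beta_k-\epsilon$ for some $k$. Let $V_k$ be the osculating space of $\gamma_j$ at $a$. Taylor's formula gives $\dist(\gamma_\infty(x),V_k)\ll\ell_j^k$, and \eqref{marked} gives $X\ge H(V_k)^{1/(N-k)}$. By Lemma~\ref{window} there is a non-zero $\ba\in\ZZ^N$ with $|\ba|\ll X$ and
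\[
X^n|\ba\cdot\gamma_\infty(x)|\ll X^kH(V_k)\ell_j^k\le\rho_j^{k(\beta_k-y)}\le\rho_j^\epsilon .
\]

Now suppose that $y>h$, and let $\bg$ be the vector attached to $c$ by (iii). Then $|\bg|\ll X$ and $|\bg\cdot\gamma_\infty(x)|\ll\rho_j^{-h}\ell_{j+1}$. Since $ny\le R(n/2+\delta)$, $T>n/2+1+\delta$ and $R-h>1$, we obtain
\[
X^n|\bg\cdot\gamma_\infty(x)|\ll\rho_j^{R(T-n/2-\delta)-h}\le\rho_j .
\]
In both cases the bound tends to $0$ as $X\to\infty$. By \eqref{dual}, the vector $\bff(x)$ is singular.

\subsection{Establishing the dimension bound}
Lemma~\ref{cantor} applies with $\theta=R/T$. Together with \S\ref{obs} it gives
\[
\dim(\Sing_n\cap\CCC)\ge\frac{R-T}{(R-1)T}.
\]
As $\epsilon$ may be taken arbitrarily small, it suffices to show that
\[
s_n:=\frac{R-T_0}{(R-1)T_0}>\frac1{n+1}.
\]
For $n=3$ we have $\delta=5/18$, $T_0=35/12$ and $R=305/36$, so $s_3=480/1883>1/4$. For $n\ge4$ we use $T_0<(n+3)/2$ and
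\[
n(R-T_0)-(n-1)(R-1)=n-1-\delta>0 .
\]
These give
\[
s_n>\frac{2(n-1)}{n(n+3)}>\frac1{n+1},
\]
where the last inequality is $n^2-3n-2>0$. This completes the proof of Theorem~\ref{second}. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BBKM} V. Beresnevich, V. Bernik, D. Kleinbock and G. Margulis, Metric Diophantine approximation: the Khintchine--Groshev theorem for nondegenerate manifolds, \emph{Mosc. Math. J.} 2 (2002), 203--225.

\bibitem{BKM} V. Bernik, D. Kleinbock and G. Margulis, Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions, \emph{Internat. Math. Res. Notices} (2001), 453--486.

\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{Cheung} Y. Cheung, Hausdorff dimension of the set of singular pairs, \emph{Ann. of Math.} 173 (2011), 127--167.

\bibitem{CC} Y. Cheung and N. Chevallier, Hausdorff dimension of singular vectors, \emph{Duke Math. J.} 165 (2016), 2273--2329.

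\bibitem{Dani} S. G. Dani, Divergent trajectories of flows on homogeneous spaces and Diophantine approximation, \emph{J. Reine Angew. Math.} 359 (1985), 55--89.

\bibitem{DS} H. Davenport and W. M. Schmidt, Dirichlet's theorem on Diophantine approximation II, \emph{Acta Arith.} 16 (1970), 413--424.

\bibitem{Fal} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{Jar} V. Jarn\'ik, \"Uber die Gitterpunkte auf konvexen Kurven, \emph{Math. Z.} 24 (1926), 500--518.

\bibitem{Kh1} O. Khalil, Bounded and divergent trajectories and expanding curves on homogeneous spaces, arXiv:1806.06832.

\bibitem{Kh2} O. Khalil, Singular vectors on fractals and projections of self-similar measures, arXiv:1904.11330.

\bibitem{KM} D. Kleinbock and G. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, \emph{Ann. of Math.} 148 (1998), 339--360.

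\bibitem{KMW} D. Kleinbock, N. Moshchevitin and B. Weiss, Singular vectors on manifolds and fractals, \emph{Israel J. Math.} 245 (2021), 589--613.

\bibitem{KW} D. Kleinbock and B. Weiss, Friendly measures, homogeneous flows and singular vectors, arXiv:math/0506513.

\bibitem{Mosh} N. Moshchevitin, Approximation to a real number and its cube by rational numbers, arXiv:2611.35899.

\bibitem{Roy1} D. Roy, Approximation to real numbers by cubic algebraic integers I, \emph{Proc. London Math. Soc.} 88 (2004), 42--62.

\bibitem{Roy2} D. Roy, Rational approximation to real points on conics, \emph{Ann. Inst. Fourier} 63 (2013), 2331--2348.

\bibitem{Sch} W. M. Schmidt, On heights of algebraic subspaces and Diophantine approximations, \emph{Ann. of Math.} 85 (1967), 430--472.

\bibitem{SY} N. Shah and P. Yang, An upper bound of the Hausdorff dimension of singular vectors on affine subspaces, arXiv:2311.05834.

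\end{thebibliography}}

\end{document}
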